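# On circular mixing thresholds of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circular mixing threshold of a graph is the ratio $k/q$ beyond which any two of its $(k,q)$-colourings can be turned into each other by recolouring one vertex at a time. Brewster and Noel asked whether it is always rational, and no non-integer value was known. We show that the threshold of an $n$-vertex graph is a fraction with numerator at most $n+1$. We also determine all values that occur: they are $2$ and the rational numbers that are at least $4$.

Rationality follows by comparing discrete colourings with colourings by points of a real circle. To realise a given value, we string circulant graphs along a cycle, so that a colouring can get stuck only if $k/q$ satisfies several Diophantine inequalities at once.

## 1 Introduction

Let $k,q$ be positive integers with $k\ge 2q$. A *$(k,q)$-colouring* of a graph $G$ is a map $V(G)\to\mathbb Z_k$ that sends adjacent vertices to elements at cyclic distance at least $q$. Equivalently, it is a homomorphism to the circular clique $K_{k/q}$. The graph $G$ is *$(k,q)$-mixing* if it has a $(k,q)$-colouring and any two such colourings are joined by a sequence of $(k,q)$-colourings in which consecutive terms differ at a single vertex. The *circular mixing threshold* of a finite simple graph $G$ with at least one edge is
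$$\mathfrak M_c(G)=\sup\{k/q : G\text{ is not }(k,q)\text{-mixing}\}.$$
We do not require $k$ and $q$ to be coprime, but all results below also hold under that convention.

**Earlier work.** Circular colourings were introduced by Vince [Vin88]. The existence of a $(k,q)$-colouring is monotone in $k/q$. The least ratio for which one exists is a fraction with numerator at most $|V(G)|$; see also Bondy and Hell [BH90].

Mixing is not monotone, even for $q=1$. A graph of maximum degree $\Delta$ is $(k,1)$-mixing for all $k\ge\Delta+2$ [Jer95]. However, Cereceda, van den Heuvel and Johnson [CHJ08] observed that $K_{m,m}$ minus a perfect matching is $(k,1)$-mixing for $3\le k<m$ and not for $k=m$.

Brewster and Noel [BN15] introduced $\mathfrak M_c(G)$ and proved that it is at most twice the colouring number of $G$. They asked whether it is always rational. The question is also recorded in [OPG], with the remark that no graph with a non-integer threshold is known. Subsequent work has clarified the range $k/q<4$. There, Brewster, McGuinness, Moore and Noel [BMMN16] gave a polynomial-time algorithm deciding whether two colourings are connected, and Brewster and Moore [BM23] characterised the mixing graphs. For $k/q\ge4$ the same decision problem is PSPACE-complete [BMMN16].

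**Results.** We answer the question of Brewster and Noel and determine the possible thresholds.

**Theorem 1.1.** *A real number is the circular mixing threshold of some graph if and only if it equals $2$ or is a rational number greater than or equal to $4$.*

The two directions rest on the following two theorems. Write $F_m$ for the finite set of fractions $a/b\ge2$, where $a,b$ are positive integers and $a\le m$.

**Theorem 1.2 (Rationality).** *Let $G$ be an $n$-vertex graph with at least one edge, and let $J\subseteq[2,\infty)$ be an interval disjoint from $F_{n+1}$. Then $G$ is $(k,q)$-mixing either for all pairs with $k/q\in J$ or for none. Consequently, $\mathfrak M_c(G)\in F_{n+1}$.*

**Theorem 1.3 (Realisation).** *Let $\Delta\ge3$ be an integer and let $\rho$ be a rational number with $2\Delta-2<\rho<2\Delta$. There are a connected bipartite $\Delta$-regular graph $G$ and an $\varepsilon>0$ such that $G$ is $(k,q)$-mixing whenever $k/q\ge\rho$, and is not $(k,q)$-mixing whenever $\rho-\varepsilon<k/q<\rho$.*

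The bound $n+1$ in Theorem 1.2 is attained by cliques.

The main difficulty in Theorem 1.3 is to control every colouring at every ratio above $\rho$. We do this with a gadget that we call a bead. Unless $k/q$ satisfies an explicit inequality, every colouring of the bead can be simplified, and simplifying one bead releases the whole graph. A suitable finite collection of beads then excludes all ratios from $\rho$ upwards.

**Organization.** Section 2 fixes notation and collects four elementary lemmas. Section 3 treats small thresholds and cliques, gives a non-bipartite graph that is not mixing at its threshold, and lists open questions. Section 4 proves the Rationality Theorem and deduces Theorem 1.1. Section 5 derives the Realisation Theorem from a statement about a single bead, the Collapse Theorem, which is proved in Section 6.

## 2 Preliminaries

**Colours and gaps.** Throughout, $r=k/q$. After dividing by $q$, the colours are the multiples of $1/q$ on the circle $\mathbb R/r\mathbb Z$. We call the increasing direction *clockwise*, and write $x\bmod r$ for the representative of $x$ in $[0,r)$. Two colours are *far* if their distance on the circle is at least $1$, and *near* otherwise. A *colouring* gives far colours to adjacent vertices. Two colourings are *connected* if they are joined by a sequence of single-vertex recolourings.

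The colours of the neighbours of a vertex $v$ cut the circle into arcs, the *gaps* at $v$. A gap contains a colour available for $v$ if and only if its length is at least $2$.

**Patterns.** We regard each edge as two opposite arcs, so directed cycles of length $2$ are allowed. A *pattern* is an integer-valued function $\tau$ on arcs with $\tau(u,v)+\tau(v,u)=1$. For a directed cycle $C$, let $\tau(C)$ be the sum of $\tau$ over its arcs. For real $r\ge2$, put
$$P(\tau,r)=\{x\in\mathbb R^{V(G)} : x_v-x_u+r\,\tau(u,v)\ge1\text{ for every arc }(u,v)\}.$$
The two arcs of an edge together say that $x_v-x_u+r\tau(u,v)\in[1,r-1]$. Thus every lift of a colouring to $\mathbb R^{V(G)}$ lies in $P(\tau,r)$ for exactly one $\tau$. Conversely, every *grid point* of $P(\tau,r)$, meaning a point with coordinates in $\frac1q\mathbb Z$, reduces to a colouring. The numbers $\tau(C)$ do not depend on the lift.

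The next two lemmas are forms of the standard arguments with tight cycles; see [Gui93, GTZ98] and, for recolouring, [BMMN16].

**Lemma 2.1.** *The set $P(\tau,r)$ is non-empty if and only if $r\tau(C)\ge|C|$ for every directed cycle $C$. If it is non-empty and $r=k/q$, it contains a grid point.*

*Proof.* Necessity follows by summing along $C$. For sufficiency, give the arc $(u,v)$ the weight $r\tau(u,v)-1$. No cycle has negative weight, so we can let $x_u$ be the least weight of a possibly empty walk starting at $u$. Then $x\in P(\tau,r)$, and $x$ is a grid point when $r=k/q$. ∎

**Lemma 2.2.** *If $r\tau(C)>|C|$ for every directed cycle $C$, then the colourings given by any two grid points of $P(\tau,r)$ are connected.*

*Proof.* Let $x\ne y$ be grid points. By symmetry, assume that $U=\{v:x_v<y_v\}$ is non-empty. Call an arc tight if $x$ satisfies its inequality with equality. A tight arc that starts in $U$ ends in $U$, and there is no cycle of tight arcs. Hence some $u\in U$ is the tail of no tight arc. Increasing $x_u$ by $1/q$ keeps $x$ in $P(\tau,r)$ and decreases $\sum_v|x_v-y_v|$. ∎

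**Lemma 2.3.** *Let $U$ be a proper subset of the vertices of a connected graph. By recolouring only vertices of $U$, any colouring can be turned into a colouring $f$ in which every $v\in U$ has a neighbour of colour $f(v)+1$.*

*Proof.* Take a lift $x\in P(\tau,r)$. While some $v\in U$ has no such neighbour, increase $x_v$ by $1/q$. The point stays in $P(\tau,r)$, so its differences along edges remain bounded. Its coordinates outside $U$ are fixed, so the process stops. ∎

We refer to this operation as *pushing* $U$.

**Identifying and deleting vertices.** Suppose $G'$ is obtained from $G$ by identifying each of several disjoint independent sets to a vertex. Every recolouring sequence of $G'$ gives one of $G$, by recolouring the members of each set in turn.

A vertex $v$ is *dominated* by a vertex $w\ne v$ if $N(v)\subseteq N(w)$. For dominated vertices, the next lemma is the usual folding argument [BW00, BN15].

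**Lemma 2.4.** *Let $r\ge4$, and let $v$ be dominated or have degree at most $2$. Every colouring of $G-v$ extends to $G$. If the restrictions of two colourings to $G-v$ are connected by recolouring vertices of a set $U$, then the colourings are connected by recolouring vertices of $U\cup\{v\}$. In particular, $G$ is mixing if $G-v$ is.*

*Proof.* If $w$ dominates $v$, let $v$ copy the colour of $w$ at the start and after every step.

Now let $v$ have degree at most $2$. Colourings extend because one of the gaps at $v$ has length at least $r/2\ge2$. Consider a step in $G-v$ that recolours a neighbour $y$ of $v$ from $\alpha$ to $\beta$. Let $\gamma$ be the colour of the other neighbour of $v$, or any colour if there is none. We can perform the step in $G$ if we first move $v$ to a colour far from $\alpha,\beta,\gamma$.

If both arcs between $\alpha$ and $\beta$ have length at least $2$, we find such a colour in an arc whose interior avoids $\gamma$. Otherwise, the shorter arc contains no colour of a neighbour of $y$ in $G-v$. All its colours are then available for $y$ in $G-v$, so we may subdivide the step and assume that $\beta=\alpha\pm1/q$. The other arc has length at least $4-1/q$. It is cut by $\gamma$ into at most two arcs whose lengths are multiples of $1/q$, so one of these has length at least $2$.

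In both cases, we finish by giving $v$ its required final colour. ∎

## 3 Thresholds of particular graphs

### Small thresholds and cliques

Below $4$, winding numbers are the only obstruction to mixing. This is the idea behind the characterisation in [BM23]. We include a proof of the consequence we need.

**Lemma 3.1.** *No circular mixing threshold lies strictly between $2$ and $4$.*

*Proof.* Let $2<r<4$. When a non-isolated vertex is recoloured, its old and new colours lie in an arc of length $r-2<2$. No neighbour has a colour between them, so the two colourings have lifts with the same pattern. Hence all the numbers $\tau(C)$ are invariant under recolouring.

Call $\tau$ *balanced* if $\tau(C)=|C|/2$ for all $C$. Reflecting the circle replaces $\tau(C)$ by $|C|-\tau(C)$. Thus $G$ is not mixing if $P(\tau,r)\neq\emptyset$ for some unbalanced $\tau$. By Lemma 2.1, this obstruction persists as $r$ increases towards $4$. A non-bipartite graph has no balanced pattern, so it is not mixing at any ratio in $(2,4)$.

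Suppose that $G$ is bipartite and all its colourings have balanced patterns. The difference of two balanced patterns sums to zero on every cycle, so it has the form $z_v-z_u$ for integers $z_v$. After adding multiples of $r$ to the lifts, all colourings therefore have the same pattern, and $G$ is mixing by Lemma 2.2.

So a graph that fails to be mixing at a ratio in $(2,4)$ fails at every larger ratio below $4$. ∎

The thresholds of cliques are familiar (see [BN15]) and follow quickly from Theorem 1.2.

**Lemma 3.2.** *We have $\mathfrak M_c(K_2)=2$, and $\mathfrak M_c(K_m)=m+1$ for $m\ge3$.*

*Proof.* Theorem 1.2 gives $2\le\mathfrak M_c(K_m)\le m+1$. For $m=2$, apply Lemma 3.1. For $m\ge3$ and $m<r<m+1$, cyclically consecutive colours of a colouring are less than $2$ apart. Recolouring therefore preserves the cyclic order of the vertices, whereas reflection reverses it. ∎

### A threshold that is not attained

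The graphs in Theorem 1.3 are mixing at their thresholds. This can fail, even for connected non-bipartite graphs.

**Proposition 3.3.** *There are a connected non-bipartite cubic graph $G$ and a pair $(k,q)$ with $k/q=\mathfrak M_c(G)$ such that $G$ is not $(k,q)$-mixing.*

*Proof.* Take the cycle $0,1,\dots,8$ with chords $13$, $24$, $57$, $68$. Let $G$ consist of this graph, a primed copy of it, and the edge $00'$. For $(k,q)=(9,2)$, set $f(i)=i$ and $f(i')=i+2$ modulo $9/2$. The gaps at every vertex have lengths $2$, $1$ and $3/2$. No vertex can be recoloured, so $G$ is not $(9,2)$-mixing.

Now let $r>4$ lie outside $F_9$. Given a lift of a colouring, we can translate its primed part, without changing the pattern, so that $0'$ has the colour of $1$. All cycles of $G$ have length at most $9$, so Lemma 2.2 connects the two colourings.

After $0'$ and $1$ are identified, we can delete the vertices in the order $0,8,7,\dots,2,0',8',7',\dots,1'$, and each has degree at most $2$ when deleted. By Lemma 2.4, all colourings with $f(0')=f(1)$ are connected. Hence $G$ is mixing at $r$.

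The non-mixing ratios above $4$ thus form a finite non-empty set, and its maximum is the threshold. ∎

### Open questions

Our proof of the Realisation Theorem uses compactness, and we have not estimated the size of the graph. By Theorem 1.2, a threshold $a/b$ in lowest terms requires at least $a-1$ vertices. Do polynomially many in $a$ suffice? One can also restrict the class of graphs. For example, which rational numbers are circular mixing thresholds of planar graphs?

## 4 Proof of the Rationality Theorem 1.2 and Theorem 1.1

*Proof of Theorem 1.2.* For real $r\ge2$, define a graph $\Pi(r)$ whose vertices are the patterns $\tau$ with $P(\tau,r)\ne\emptyset$. Join $\tau$ and $\tau'$ if some $x\in P(\tau,r)$ and $x'\in P(\tau',r)$ agree outside a single vertex $v$.

If such $x,x'$ exist, then $\tau$ and $\tau'$ agree on $G-v$. Two patterns that agree on $G-v$ combine into one pattern $\tau''$ on the $(n+1)$-vertex graph obtained by replacing $v$ with two non-adjacent copies. The pairs $(x,x')$ as above are exactly the points of $P(\tau'',r)$.

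By Lemma 2.1, the vertices and edges of $\Pi(r)$ are therefore determined by inequalities $rw\ge m$ with integers $w$ and $2\le m\le n+1$. Hence $\Pi(r)$ is the same graph for all $r\in J$. Moreover, when $r=k/q$, its vertices and edges are witnessed by grid points.

We claim that, for $r=k/q\in J$, the graph $G$ is $(k,q)$-mixing if and only if $\Pi(r)$ is non-empty and connected.

Suppose that $\Pi(r)$ is non-empty and connected. Lift two colourings and join their patterns by a path in $\Pi(r)$. Each edge of the path is witnessed by a single recolouring. Since $r\notin F_{n+1}$, Lemma 2.2 applies to every pattern on the path and joins these witnesses up.

Conversely, suppose that $G$ is mixing. Then $\Pi(r)$ is non-empty. Given two of its vertices $\tau,\tau'$, take grid points $x\in P(\tau,r)$ and $x'\in P(\tau',r)$. Lift a recolouring sequence between their colourings, starting from $x$. It ends at a point congruent to $x'$ modulo $r$, which we change into $x'$ one coordinate at a time. The patterns encountered join $\tau$ to $\tau'$ in $\Pi(r)$.

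This proves the first assertion. The graph $G$ is not $(2,1)$-mixing, and it is $(n+2,1)$-mixing by [Jer95]. Taking $J=(n+1,\infty)$ shows that $2\le\mathfrak M_c(G)\le n+1$. If the threshold were not in $F_{n+1}$, some open interval around it would avoid $F_{n+1}$ and contain both mixing and non-mixing ratios, which is impossible. ∎

*Proof of Theorem 1.1.* By Theorem 1.2 and Lemma 3.1, no other values occur. Lemma 3.2 realises $2$ and the integers from $4$ on. Theorem 1.3 realises the remaining rationals above $4$. ∎

## 5 Proof of the Realisation Theorem 1.3

From now on, $D=\Delta-1\ge2$ is fixed.

**Beads.** Let $d\ge6$ be even and put $\ell=Dd-2$. The *bead* $B_d$ has vertices $1,\dots,\ell$, where $v<w$ are adjacent if
$$w-v=1\qquad\text{or}\qquad w-v\equiv-1\pmod d.$$
The vertices $1$ and $\ell$ are its *ends*, and the others are *inner*. We use two other descriptions of the same graph.

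- Adding the edge $\{\ell,1\}$ gives the $(D+1)$-regular circulant graph on $\mathbb Z_\ell$ in which the neighbours of $v$ are $v-1+jd$ for $0\le j\le D$. The last of these is $v+1$.
- Call the residue classes modulo $d$ *columns*. Edges join only cyclically consecutive columns. A vertex $v$ in column $t$ is adjacent to a vertex $w$ in column $t-1$ if and only if $w\ge v-1$.

A colouring of $B_d$ is *collapsed* if it is constant on each column. Put
$$\eta(r)=2D+2-r,\qquad \kappa_d(r)=(d+2)\bmod r .$$
The following theorem is proved in Section 6.

**Theorem 5.1 (Collapse).** *There is a constant $d_*\ge\max(6,2D)$, depending only on $D$, with the following property. Let $d\ge d_*$ be even and let $r>2D$. Unless*
$$0<(D-1)\,\kappa_d(r)<\eta(r),\tag{1}$$
*every colouring of $B_d$ can be turned into a collapsed one by recolouring inner vertices.*

**Necklaces.** A *necklace* is obtained from a non-empty cyclic sequence of beads by joining the last vertex of each bead to the first vertex of the next. It is connected and $\Delta$-regular. It is bipartite because $d$ and $\ell$ are even. Its *rim* is the Hamilton cycle that runs through each bead in increasing order.

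**Lemma 5.2.** *For $r\ge4$, all colourings of a necklace that are collapsed on at least one bead are connected to each other.*

*Proof.* The colouring $v\mapsto v\bmod2$ is collapsed on every bead. It therefore suffices to show that identifying each column of one bead to a vertex gives a mixing graph. We delete all vertices of this graph using Lemma 2.4.

The chosen bead has become a $d$-cycle in which two vertices have one extra edge each. Starting from a vertex of degree $2$, delete its vertices in cyclic order.

Then treat the other beads in order. In each one, delete $v=1,\dots,\ell-d$ in turn. The remaining neighbours of $v$ are $v+1$ and vertices $v-1+jd$ with $j\ge1$. All of them are adjacent to $v+d$, so $v$ is dominated. The last $d$ vertices of the bead induce a cycle with at most one extra edge attached, and we delete them as before. ∎

The next lemma is a partial converse to the Collapse Theorem.

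**Lemma 5.3.** *Let $2D<r<2D+2$, let $G$ be a necklace with $\Lambda$ vertices, and put $\sigma(r)=(-\Lambda)\bmod r$. Suppose that every bead $B_d$ of $G$ satisfies*
$$\kappa_d(r)>0\qquad\text{and}\qquad(D-1)\,\kappa_d(r)+\sigma(r)<\eta(r).\tag{2}$$
*Then $G$ is not $(k,q)$-mixing.*

*Proof.* Give each rim edge a non-negative *slack* in $\frac1q\mathbb Z$, with total slack $\sigma=\sigma(r)$. Assign colours so that, along each rim edge, the colour increases by $1$ plus the slack. This is consistent because $\Lambda+\sigma$ is a multiple of $r$. Call every assignment $f$ obtained in this way *locked*.

Fix a vertex $v$ of a bead $B_d$, and write $\kappa=\kappa_d(r)$ and $\eta=\eta(r)$. Let $0$ and $\ell+1$ denote the rim vertices just before and just after the bead. We can list the neighbours of $v$ as
$$w_0=v+1,\ w_1,\ \dots,\ w_D=v-1,$$
where $w_{j+1}-w_j=-d$ for all $j$ but one, and $w_{j+1}-w_j=\ell-d$ for that one. Let $z_j\in[0,\sigma]$ be the total slack on the rim path between the indices $w_j$ and $w_{j+1}$. Since $\ell-d=(D-1)(d+2)-2D$, we have $f(w_{j+1})-f(w_j)\equiv g_j\pmod r$, where
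$$g_j=\begin{cases}2-\kappa-z_j&\text{if }w_{j+1}-w_j=-d,\\ 2-\eta+(D-1)\kappa+z_j&\text{otherwise.}\end{cases}$$
By (2) and $\eta<2$, every $g_j$ lies in $(0,2)$. If $z$ is the total slack of the two rim edges at $v$, the slacks telescope and give $\sum_jg_j=r-2-z$.

So the gaps at $v$ are one gap of length $2+z$, in which $f(v)$ is far from both ends, and $D$ gaps of length less than $2$. It follows that $f$ is a colouring, and that recolouring $v$ only redistributes slack between its two rim edges. Thus the locked colourings form a non-empty set closed under recolouring. In a locked colouring the neighbours of each vertex have distinct colours, so the colouring $v\mapsto v\bmod 2$ is not locked. ∎

**Choosing the beads.** Write $\rho=2a/b$ with $a,b$ coprime positive integers, so that $Db<a<(D+1)b$. Put
$$e=(D+1)b-a,\qquad I=\left\lfloor\frac{e-1}{D-1}\right\rfloor ,$$
and note that $0\le I<e<b<a$. The *type* of an even integer $d$ is $\frac{d+2}2\,b\bmod a$. If $d$ has type $i$, then $\kappa_d(\rho)=2i/b$. The even integers of each type form one residue class modulo $2a$. Call $d$ *admissible* if it is even, at least $d_*$, and of type at most $I$.

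**Lemma 5.4.** *There is a finite set $\mathcal D$ of admissible integers such that, for every real $r\ge\rho$, some $d\in\mathcal D$ violates* (1).

*Proof.* For $r\ge2D+2$, every $d$ violates (1). Fix an admissible $d$ of type $0$, so that $d+2$ is a multiple of $\rho$. For a small $\delta>0$ and all $r\in[\rho,\rho+\delta)$, the number $\kappa_d(r)$ is either $0$ or larger than $2$. So this $d$ violates (1) there.

For admissible $d$, let
$$A_d=\{r\in[\rho+\delta,\,2D+2] : (D-1)\kappa_d(r)\le\eta(r)\}.$$
This set is compact: it is a finite union, over integers $j$, of the closed sets given by $0\le(D-1)(d+2-jr)\le\eta(r)$. It therefore suffices to show that no $r$ lies in all the sets $A_d$.

Suppose that $r$ does. Then $\kappa_d(r)\in[0,2)$ for all admissible $d$. We use the following fact twice. If the residues modulo $r$ of an arithmetic progression all lie in $[0,2)$, then these residues form an arithmetic progression of real numbers. Indeed, their consecutive differences lie in $(-2,2)$ and are congruent modulo $r>4$.

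First apply this to $d+2+2aj$ for $j=0,1,2,\dots$, with $d$ admissible. A bounded infinite progression is constant, so $2a\equiv0\pmod r$. Hence $r=2a/w$ for an integer $w$, and $1\le w\le b-1$ because $r>\rho$.

Next choose an admissible $d_i$ of type $i$ for each $i=0,\dots,I$. Let $c$ be an inverse of $b$ modulo $a$. Then $d_i+2\equiv2ci$ modulo $2a$, and hence modulo $r$. The residue $2c\bmod r$ equals $\frac2w(cw\bmod a)$. This is at least $2/w$, because $0<w<a$ and $c$ is coprime to $a$. The fact above now gives $\kappa_{d_I}(r)\ge2I/w$. Since $r\in A_{d_I}$,
$$(D-1)I\le\frac w2\,\eta(r)=(D+1)w-a\le e-D-1 .$$
But the definition of $I$ gives $(D-1)I\ge e-D+1$, a contradiction. ∎

*Proof of Theorem 1.3.* Put $m=1$ if $I\ge1$, and $m=e$ if $I=0$. In both cases,
$$m\ge1\qquad\text{and}\qquad(D-1)I+m\le e.\tag{3}$$

We choose a necklace $G$ of admissible beads that contains $B_d$ for every $d\in\mathcal D$, and whose number of vertices $\Lambda$ satisfies
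$$-\Lambda b/2\equiv m\pmod a.$$
This can be arranged by adding beads, because a bead of type $i$ contributes $e-Di$ to the left-hand side. If $I=0$, we make the number of beads congruent to $1$ modulo $a$. If $I\ge1$, the contributions $e$ and $e-D$ of types $0$ and $1$ generate $\mathbb Z_a$, since a common divisor of $e$, $D$ and $a$ also divides $b$.

Let $r=k/q\ge\rho$. By Lemma 5.4 and Theorem 5.1, every colouring of $G$ is connected to one that is collapsed on some bead. By Lemma 5.2, $G$ is $(k,q)$-mixing.

It remains to consider ratios just below $\rho$. For a bead $B_d$ of type $i$, write
$$d+2=j_d\,\rho+\frac{2i}b,\qquad\Lambda=W\rho-\frac{2m}b ,$$
with positive integers $j_d$ and $W$. Since $d\ge2D$, we have
$$W\rho>\Lambda\ge Dd-2\ge(D-1)(d+2)\ge(D-1)j_d\,\rho,$$
so $W>(D-1)j_d$. For all sufficiently small $\varepsilon>0$ and $r=\rho-\varepsilon$,
$$\kappa_d(r)=\frac{2i}b+j_d\,\varepsilon,\qquad\sigma(r)=\frac{2m}b-W\varepsilon,\qquad\eta(r)=\frac{2e}b+\varepsilon .$$
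Together with (3), these formulas give (2) for every bead. By Lemma 5.3, $G$ is not $(k,q)$-mixing at these ratios. ∎

## 6 Proof of the Collapse Theorem 5.1

In the circulant description of a bead, the vertices $u$ and $u+d$ share all their neighbours but one. We call them *twins*, and say that they *agree* if they have the same colour. We first show that a single agreeing pair is enough to collapse the bead. We then show that if no pair can be made to agree, inequality (1) holds.

**Strips.** Away from its ends, a bead looks like the following graph. The *strip* $S_D$ has vertex set $\{1,\dots,D\}\times\mathbb Z$, and its edges join $(s,t)$ to $(s',t-1)$ whenever $s\le s'$. The vertex $(s,t)$ lies in column $t$. In Lemma 6.1 we let $D$ vary and allow $D=1$, in which case the strip is a path. We write $S_D[L]$ for the subgraph induced on columns $-L,\dots,L$. Its vertices outside columns $\pm L$ are *interior*.

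Extend the notation to all $s\in\mathbb Z$ by setting $(s+D,t)=(s,t+2)$. The neighbours of $(s,t)$ are then $(s+j,t-1)$ for $0\le j\le D$, so translations of $\mathbb Z^2$ act as automorphisms. The twins in a strip are the pairs $(s,t),(s+1,t)$. Comparing their neighbourhoods gives two rules:

- $(s,t)$ can take the colour of $(s+1,t)$ if that colour is far from the colour of $(s,t-1)$;
- $(s+1,t)$ can take the colour of $(s,t)$ if that colour is far from the colour of $(s+1,t+1)$.

In particular, agreement propagates. If $(s,t)$ and $(s+1,t)$ agree, then $(s,t+1)$ can copy $(s+1,t+1)$, and $(s+1,t-1)$ can copy $(s,t-1)$.

**Lemma 6.1.** *For all $D\ge1$ and $L\ge0$ there is an $L'=L'(D,L)>L$ with the following property. Suppose that a colouring of $S_D[L']$ is given, and that either*

*(a) $r>2D+2$, or*

*(b) $D\ge2$, $r>2D$, and two interior twins agree.*

*Then, by recolouring interior vertices, we can give every column $t$ with $|t|\le L$ the colour $t\bmod2$.*

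*Proof.* We use induction on $D$. For $D=1$, take $L'=L+2$. By Lemma 2.4, the required colours and the colours of the two endpoints extend to a colouring of the path. By the same lemma, any two colourings that coincide on the endpoints are connected by recolouring interior vertices.

Let $D\ge2$. Put $T=L'(D-1,L+2)$ and $L'=T+4$.

We first reduce (a) to (b). Push the columns $-1,0,1$. In the resulting colouring $f$, a vertex $v$ of column $0$ has a neighbour $w$ of colour $f(v)+1$. The vertex $w$ was pushed too, so it has neighbours of both colours $f(w)\pm1$. Its other $D-1$ neighbours cut the remaining arc, of length $r-2>2D$, into at most $D$ gaps. One of these is longer than $2$. So $w$ can be recoloured with a colour at distance at least $2$ from $f(w)$, and no colour is near both of these colours.

Write $w=(s,t-1)$ with $1\le s\le D$. After recolouring $w$ if necessary, its colour is far from that of $(s+1,t)$. Then $(s,t)$ can copy $(s+1,t)$, which gives (b).

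Now assume (b), with agreeing interior twins $(s,t_0),(s+1,t_0)$, where $1\le s\le D$. Propagate the agreement to $t=-T$, and then forwards to $t=T$. The forward steps recolour only vertices $(s,t)$. As $D\ge2$, these are distinct from all vertices $(s+1,t')$. Afterwards, therefore, $(s,t)$ and $(s+1,t)$ agree for all $|t|\le T$.

The vertices $(s+j,t)$ with $0\le j<D$ and $|t|\le T$ induce a copy of $S_D[T]$, and those with $|t|<T$ have no neighbours outside it. Identifying $(s,t)$ with $(s+1,t)$ for each $t$ turns this copy into $S_{D-1}[T]$. Since $r>2(D-1)+2$, case (a) of the induction hypothesis applies. It lets us give $(s+j,t)$ the colour $t\bmod 2$ for all $0\le j<D$ and $|t|\le L+2$. Each vertex $(s+j,t)$ lies in column $t$ or $t+2$ of the original strip, so the columns $-L,\dots,L$ are now coloured as required. ∎

We return to the bead $B_d$, with vertices in $\mathbb Z_\ell$ and missing edge $\{0,1\}$. Put $N=D+2$ and $M=\ell/2$. Choose $d_*\ge\max(6,2D)$ so large that $d\ge d_*$ implies
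$$d\ge2L'(D,0)+4\qquad\text{and}\qquad M\ge2N^2+4 .$$
For the rest of the section, $d\ge d_*$ is even and $r>2D$.

In the circulant graph, the neighbours of $v$ other than $v-1$ are exactly the neighbours of $v+d$ other than $v+d+1$. Allowing for the missing edge, we get the following rules for a colouring $f$ and an inner vertex $v$.

- **(C+)** If $v+d\ne1$, then $v$ can take the colour $f(v+d)$, provided that it is far from $f(v-1)$.
- **(C−)** If $v-d\ne0$, then $v$ can take the colour $f(v-d)$, provided that it is far from $f(v+1)$.

**Lemma 6.2.** *A colouring of $B_d$ in which two twins agree can be collapsed by recolouring inner vertices.*

*Proof.* Suppose that $u$ and $u+d$ agree. By (C+), applied to $u+1$, the agreement propagates from $u$ to $u+1$ unless $u\in\{-d,-1,0\}$. By (C−), applied to $u+d-1$, it propagates to $u-1$ unless $u\in\{1-d,2-d,1\}$. Hence we can reach $u=d/2$ from any $u\in[1,\ell-d]$, and $u=\ell-d/2$ from any $u\in[\ell-d+1,\ell]$.

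The map $(s,t)\mapsto(s-1)d+t$ identifies the columns $1,\dots,d-2$ of $S_D$ with those of $B_d$. Our agreeing pair is now either $(1,d/2),(2,d/2)$ or $(D,d/2-2),(1,d/2)$. Both are pairs of twins in the strip. Apply Lemma 6.1(b), with $L=0$, to the part of the strip centred at column $d/2$. This makes column $d/2$ monochromatic and recolours only inner vertices.

Now process the columns $t=d/2+1,\dots,d$ in increasing order. The largest vertex of column $t$ has a neighbour in the monochromatic column $t-1$. Its neighbourhood in column $t+1$ contains that of every other vertex of column $t$. So all the others can copy its colour.

Similarly, process $t=d/2-1,\dots,1$ in decreasing order, copying the colour of the smallest vertex of each column. The ends are never recoloured, because $\ell$ is the largest vertex of column $d-2$ and $1$ is the smallest vertex of column $1$. ∎

**Lemma 6.3.** *Suppose that $B_d$ has a colouring from which no sequence of recolourings of inner vertices leads to agreeing twins. Then* (1) *holds.*

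*Proof.* Push the inner vertices, and let $f$ be the resulting colouring. Neither (C+) nor (C−) can be applied to $f$. Therefore
$$f(u)\text{ is near }f(u+d+1)\qquad\text{for all }u\in\mathbb Z_\ell\setminus\{0,-d\}.\tag{4}$$
For $u\ne-1$ this follows from (C+) with $v=u+1$. For $u=-1$ it follows from (C−) with $v=d-1$.

We will use (4) to show that all inner vertices see their neighbours in the same cyclic order. We then identify this order and read off (1).

*Step 1: unrolling the bead.* Let $x_i$ name the vertex $1+id$, and let $y_j$ name the vertex $(j-1)d$. Since $\gcd(d,\ell)=2$, these names run through the odd and the even vertices respectively, with period $M$. The ends are $x_0$ and $y_1$.

We treat the names as distinct symbols, each with the colour of the vertex it names. Declare $x_i$ adjacent to $y_j$ when $i<j<i+N$; this is the adjacency of the circulant graph. Let
$$Z=\{x_i:2-N\le i\le M-1\}\ \cup\ \{y_j:2\le j\le M+N-1\}.$$
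No adjacent pair in $Z$ names the missing edge, so adjacent symbols of $Z$ have far colours.

Call $x_1,\dots,x_{M-1}$ and $y_2,\dots,y_M$ the *inner symbols*. They name each inner vertex exactly once. The symbols adjacent to an inner symbol lie in $Z$ and name exactly the neighbours of its vertex.

For $\alpha\in\mathbb Z_N$, the symbols with index congruent to $\alpha$ form a sequence
$$\dots,\ y_i,\ x_i,\ y_{i+N},\ x_{i+N},\ \dots$$
Its terms in $Z$ form a contiguous segment, which we call *string $\alpha$*. If $v$ is an inner symbol in string $\alpha$, its neighbour $v-1+jd$ lies in string $\alpha+1+j$. So the closed neighbourhood of $v$ contains exactly one symbol from each string.

Each step along a string adds $d+1$ to the vertex named. The two exceptions in (4) are the steps from $y_i$ to $x_i$ with $i\equiv0,1\pmod M$, and these do not occur within $Z$. Hence we can lift the colours to a function $F\colon Z\to\mathbb R$ that changes by less than $1$ at each step along a string.

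*Step 2: a common cyclic order.* The edges between two given strings form a contiguous segment of the sequence
$$\dots,\ x_iy_j,\ y_{i+N}x_j,\ x_{i+N}y_{j+N},\ \dots$$
in which both endpoints advance by one step at a time. The difference of $F$ across such an edge therefore changes by less than $2$ at each step. It always lies in one of the intervals $[mr+1,(m+1)r-1]$ with $m\in\mathbb Z$, and consecutive intervals are $2$ apart. So it stays in one interval.

In other words, for strings $\alpha\neq\beta$ there is an integer $\tau(\alpha,\beta)$ such that
$$\lambda(u,w):=F(w)-F(u)+r\,\tau(\alpha,\beta)$$
lies in $[1,r-1]$ whenever $u$ in string $\alpha$ is adjacent to $w$ in string $\beta$.

Now let $u,w$ be two neighbours of an inner symbol. One of them is a single step along its string from a symbol of $Z$ that is adjacent to the other. For $y_j,y_l$ with $j<l$, that symbol is $x_{l-N}$. For $x_i,x_l$ with $i<l$, it is $y_{i+N}$.

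It follows that $\lambda(u,w)\in(0,r)$ for any two distinct symbols in the closed neighbourhood of an inner symbol. So their colours are distinct, and $\lambda(u,w)$ is the clockwise distance from $f(u)$ to $f(w)$. The symbols from strings $\alpha,\beta,\gamma$ appear in clockwise order exactly when the three clockwise distances sum to $r$, that is, when
$$\tau(\alpha,\beta)+\tau(\beta,\gamma)+\tau(\gamma,\alpha)=1.$$
This condition does not depend on the inner symbol. Hence all these closed neighbourhoods give the same cyclic order of the strings. Let $\pi(\alpha)$ be the string that follows $\alpha$ clockwise. Then $\pi$ is an $N$-cycle on $\mathbb Z_N$, and $\sum_\alpha\tau(\alpha,\pi(\alpha))=1$.

*Step 3: identifying the order.* Since the inner vertices were pushed, an inner symbol $v$ in string $\alpha$ has a neighbour of colour $f(v)+1$. This is its first neighbour clockwise, so it lies in string $\pi(\alpha)$.

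Start from $v_0=x_{\lfloor M/2\rfloor}$ and follow such neighbours to obtain $v_1,\dots,v_N$. Each step changes the index by less than $N$, so all these symbols are inner by the choice of $d_*$. The walk visits every string once and returns to the string of $v_0$. Summing the equalities $\lambda(v_i,v_{i+1})=1$ gives
$$F(v_0)-F(v_N)=r-N.\tag{5}$$

Let $\delta_\alpha\in\{1,\dots,N-1\}$ be congruent to $\pi(\alpha)-\alpha$. Then $\sum_\alpha\delta_\alpha=\omega N$ for an integer $\omega$ with $1\le\omega\le N-1$. Give $x_i$ the height $2i$ and $y_j$ the height $2j-N$. A step along a string changes the height by $N$. An edge from string $\alpha$ to string $\pi(\alpha)$ changes it by $2\delta_\alpha-N$. So $v_N$ is exactly $|2\omega-N|$ steps from $v_0$ along their string, and (5) gives
$$r-N\le|2\omega-N|.$$
If $2\le\omega\le N-2$, this yields $r\le2N-4=2D$, contrary to our assumption. Thus $\omega=1$ or $\omega=N-1$. Equivalently, $\pi(\alpha)=\alpha+1$ for all $\alpha$, or $\pi(\alpha)=\alpha-1$ for all $\alpha$.

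In the first case, every inner vertex $v$ has $f(v-1)=f(v)+1$, and its neighbours $v-1,\ v-1+d,\ \dots,\ v+1$ follow $v$ in this order clockwise. In the second case, $f(v+1)=f(v)+1$ and the same order holds anticlockwise. Reflecting the circle preserves (4). We may therefore assume that the order is clockwise and that, for a constant $c$,
$$f(v)=c-v\qquad\text{for }2\le v\le\ell-1 .$$

*Step 4: the inequality.* The neighbours of the vertex $3$ are, in clockwise order,
$$2,\quad 2+d,\quad\dots,\quad 2+(D-1)d,\quad 4.$$
They cut the clockwise arc from $f(2)$ to $f(4)$, of length $r-2$, into $D-1$ gaps of length $g=(-d)\bmod r$ and a last gap of some length $g'$. All these lengths are positive.

By (4) with $u=2$, the point $g-1$ of the circle is near $0$, so $g<2$. Now take $u=1+(D-1)d$, for which $u+d+1=4$ in $\mathbb Z_\ell$. By (4), the point $g'-1$ is near $0$, so $g'<2$. Consequently $\kappa_d(r)=2-g>0$, and
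$$(D-1)\,\kappa_d(r)=2(D-1)-(r-2-g')<2D+2-r=\eta(r).$$
This is (1). ∎

*Proof of Theorem 5.1.* Suppose that (1) fails. By Lemma 6.3, every colouring of $B_d$ can be turned into one with agreeing twins by recolouring inner vertices. Lemma 6.2 then collapses it. ∎
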